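\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\ecw}{\operatorname{ecw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\fen}{\operatorname{fen}}
\newcommand{\bigoh}{\mathcal{O}}

\title{Computing Edge-Cut Width by Splitting Off Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph has small edge-cut width if it has a spanning tree in which every
vertex lies on few fundamental cycles. Brand, Ceylan, Ganian, Hatschka and
Korchemna showed that the edge-cut width $w$ of an $n$-vertex graph, together
with an optimal tree, can be computed in time $w^{\bigoh(w^3)}\cdot n$. Their
dynamic program keeps track of the tree, of its connectivity, and of the route
of every fundamental cycle through the current bag.

We give a short proof of this theorem that keeps track of none of these. A
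record is a single multigraph with red and black edges, the only nontrivial
operation is to split off a vertex, and the spanning tree is obtained at the
end by counting edges. The running time improves to $2^{\bigoh(w^2)}\cdot n$.
\end{abstract}

\section{Introduction}
Many hard graph problems become tractable once the input comes with a
decomposition of small width. For some of them, such as \textsc{Edge Disjoint
Paths} and \textsc{List Coloring}, treewidth is too weak a parameter to give
fixed-parameter algorithms. Brand, Ceylan, Ganian, Hatschka and
Korchemna~\cite{BCGHK22} showed that these and several other problems are
fixed-parameter tractable with respect to \emph{edge-cut width}. Here a
decomposition is a spanning tree, and its width is one more than the largest
number of fundamental cycles through a vertex.

Each of their algorithms first has to find the tree, and so each rests on the
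same theorem~\cite[Theorem~1]{BCGHK22}: an optimal tree of an $n$-vertex graph
of edge-cut width $w$ can be computed in time $w^{\bigoh(w^3)}\cdot n$. The
theorem is derived from an algorithm that tests a bound $w$ on a graph of
treewidth $k$ in time $k^{\bigoh(wk^2)}\cdot n$~\cite[Lemma~4]{BCGHK22}. A
record of that algorithm has four parts: a forest on the current bag, a
partition of the bag, and two multisets of sequences of vertex pairs that
describe the routes of past and future fundamental cycles. Most of the proof
is spent on keeping these parts consistent with each other. How much of this
information is needed?

\smallskip
\noindent\textbf{Contribution.}\quad
We reprove both statements, including the construction of the tree, with the
better running times $2^{\bigoh(w^2)}\cdot n$ (Theorem~\ref{thm:main}) and
$2^{\bigoh(kw)}\cdot n$ (Lemma~\ref{lem:decide}).

The idea is to search for the cycles and not for the tree. In a connected
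graph with $m$ edges, we look for as many cycles as possible such that every
vertex is on fewer than $w$ of them and each has a \emph{red} edge used by no
other. Deleting the red edges leaves the graph connected, so there are at most
$m-n+1$ of them. If there are exactly $m-n+1$, then the remaining edges must
form a spanning tree, and our cycles must be its fundamental cycles.

The algorithm therefore never tests a subgraph for acyclicity or connectivity.
Nor does it have to remember which paths belong to the same cycle, since any
way of joining paths is acceptable as long as no path receives two red edges.
All that it stores about a path is its two ends and one bit, that is, one red
or black edge. Apart from textbook facts, we use only a treewidth
approximation algorithm, which the original proof needs as well.

\smallskip
\noindent\textbf{Related Work.}\quad
Ganian and Korchemna~\cite{GK21} studied edge-cut width minus one under the
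name \emph{local feedback edge number} and showed that computing it is
fixed-parameter tractable. Their argument leaves the algorithm to Courcelle's
theorem and does not give the running times above. For a fixed tree, the same
quantity appears in Bodlaender's survey~\cite[Section~11]{Bod98} as the
\emph{vertex remember number}. We know of no explicit fixed-parameter
algorithm for edge-cut width other than that of~\cite{BCGHK22}, but there are
dynamic programs for two related problems. Borradaile et al.~\cite{BCEMN20}
minimize stretch on graphs of bounded treewidth, using records that contain a
contracted copy of the spanning tree. Lampis et al.~\cite{LMNOVV25} decide
whether a graph of treewidth $k$ has a spanning tree of edge congestion at
most $w$ in time $(k+w)^{\bigoh(k)}n^{\bigoh(1)}$, and point to edge-cut width
as the vertex analogue of that problem.

Our ingredients have well-known sources. The counting argument
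(Lemma~\ref{lem:cert}) is a form of Sys{\l}o's characterization of fundamental
cycle bases as the bases in which every cycle has an edge of its
own~\cite{Sys79}; see also the survey~\cite{KLMMRUZ09}. Splitting off is a
classical operation in the study of edge-connectivity~\cite{Mad78}. Records
that count paths between pairs of bag vertices are common in algorithms for
disjoint paths, for instance that of Ganian, Ordyniak and
Ramanujan~\cite{GOR21}. What we add is the observation that, because of the
counting argument, such records are all one needs for edge-cut width.

\section{Preliminaries}
The input graph $G$ is simple and has $n\geq 1$ vertices, $m$ edges and $c$
components. Its \emph{feedback edge number} is $\fen(G)=m-n+c$. If deleting a
set $F$ of edges disconnects no component of $G$, then $|F|\leq\fen(G)$, with
equality if and only if $G-F$ is a forest. In the case of equality, $G-F$ is a
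\emph{maximal spanning forest} of $G$.

Multigraphs may have loops and parallel edges. A loop contributes two to the
degree of its vertex, and two parallel edges form a cycle. A \emph{trail} is a
walk that repeats no edge. The edges of a closed trail can be partitioned into
cycles. Running times refer to the usual word RAM.

\smallskip
\noindent\textbf{Treewidth.}\quad
A \emph{tree decomposition} of $G$ is a tree with a \emph{bag}
$\beta_t\subseteq V(G)$ at each node $t$, such that the nodes whose bags
contain any given vertex form a nonempty subtree and the two ends of any edge
share a bag. Its \emph{width} is the largest bag size minus one, and $\tw(G)$
is the least possible width. We have $m\leq\tw(G)\cdot n$.

A rooted tree decomposition is \emph{nice} if the root bag is empty and every
node is of one of the following types:
\begin{itemize}
\item a \emph{leaf-node} has no children and an empty bag;
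\item an \emph{introduce-node} adds one vertex to the bag of its only child;
\item an \emph{edge-node} has the same bag as its only child and is labeled by
an edge of $G$ with both ends in that bag;
\item a \emph{join-node} has the same bag as each of its two children;
\item a \emph{forget-node} removes one vertex from the bag of its only child.
\end{itemize}
We also require that every edge of $G$ labels exactly one edge-node. Each
vertex $v$ is then forgotten exactly once, and the edge-nodes of all edges at
$v$ lie below the node that forgets $v$. Korhonen's
algorithm~\cite[Theorem~1.1]{Kor21}, followed by the textbook conversion to
nice form~\cite[Sections~7.2 and~7.3]{CFKLMPPS15}, gives the following.

\begin{proposition}
\label{pro:approx}
Given $G$ and an integer $j\geq 1$, one can in time $2^{\bigoh(j)}\cdot n$
either determine that $\tw(G)>j$ or compute a nice tree decomposition of $G$
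of width at most $2j+1$ with $\bigoh(jn)$ nodes.
\end{proposition}

\section{Edge-Cut Width}
Let $T$ be a maximal spanning forest of $G$. The \emph{fundamental cycle} of
an edge $e\in E(G)\setminus E(T)$ consists of $e$ and the path in $T$ between
its ends. The \emph{width} of $T$ is one plus the largest number of
fundamental cycles through a single vertex, and the \emph{edge-cut width}
$\ecw(G)$ is the least width of such a forest.

We need two facts about this parameter. The first is
known~\cite{Bod98,BCGHK22}, and we repeat the known argument to keep the paper
self-contained.

\begin{lemma}
\label{lem:tw}
Every graph $G$ satisfies $\tw(G)\leq\ecw(G)$.
\end{lemma}

\begin{proof}
It is enough to treat connected $G$. Root an optimal spanning tree $T$, and
select one end of each edge outside $T$. Let the bag of $v\in V(T)$ consist of
$v$, its parent if it has one, and the selected end of each edge whose
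fundamental cycle contains $v$. This bag has at most $\ecw(G)+1$ vertices. A
vertex $u$ occurs in the bags at $u$, at the children of $u$, and along some
paths of $T$ starting at $u$, and these nodes form a subtree. An edge of $T$
lies in the bag of its lower end, and any other edge lies in the bag of its
unselected end. \qed
\end{proof}

The second fact describes edge-cut width without mentioning a forest.

\begin{definition}
An \emph{expansion} of $G$ is a multigraph $H$ on $V(G)$ obtained by replacing
each edge of $G$ either by one red copy or by any number, possibly zero, of
black copies. It is an \emph{$\ell$-certificate} if its maximum degree is at
most $2\ell$ and its edges can be partitioned into cycles with at most one red
edge each.
\end{definition}

\begin{lemma}
\label{lem:cert}
An $\ell$-certificate has at most $\fen(G)$ red edges, and one with exactly
$\fen(G)$ red edges exists if and only if $\ecw(G)\leq\ell+1$. Deleting from
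$G$ the red edges of such a certificate leaves a maximal spanning forest of
width at most $\ell+1$.
\end{lemma}

\begin{proof}
Take an $\ell$-certificate with its partition into cycles, and let
$F\subseteq E(G)$ be the set of edges that have a red copy. For $e\in F$, the
rest of the cycle through $e$ is black, so it gives a path in $G-F$ between
the ends of $e$. Hence deleting $F$ disconnects no component, and
$|F|\leq\fen(G)$. If equality holds, then $G-F$ is a maximal spanning forest.
Paths in a forest are unique, so the cycles through the red edges are copies
of its fundamental cycles. They are edge-disjoint in a multigraph of maximum
degree at most $2\ell$, so at most $\ell$ of them contain any one vertex.

Conversely, take a maximal spanning forest of width at most $\ell+1$. Give
each fundamental cycle its own copies of its edges, black for the forest edges
and red for the remaining edge. Together these copies form an
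$\ell$-certificate with $\fen(G)$ red edges. \qed
\end{proof}

\section{Computing Edge-Cut Width}
It remains to find a certificate with as many red edges as possible. Doing so
along a tree decomposition will prove the following.

\begin{lemma}
\label{lem:decide}
Given an $n$-vertex graph $G$ of treewidth $k\geq 1$ and an integer $w\geq 1$,
one can in time $2^{\bigoh(kw)}\cdot n$ either find a maximal spanning forest
of width at most $w$ or determine that $\ecw(G)>w$.
\end{lemma}

Edgeless graphs have edge-cut width $1$. For any other graph, we apply
Lemma~\ref{lem:decide} with $w=1,2,\dots$ until it returns a forest. Since
$k\leq\ecw(G)$ by Lemma~\ref{lem:tw}, this gives the main theorem.

\begin{theorem}
\label{thm:main}
The edge-cut width of an $n$-vertex graph $G$, and a maximal spanning forest
attaining it, can be computed in time $2^{\bigoh(\ecw(G)^2)}\cdot n$.
\end{theorem}

\begin{proof}[of Lemma~\ref{lem:decide}]
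Apply Proposition~\ref{pro:approx} with $j=1,\dots,w$, stopping as soon as it
returns a decomposition. If it never does, then $\ecw(G)\geq\tw(G)>w$.
Otherwise we obtain a nice tree decomposition with $\bigoh(kn)$ nodes and bags
of size at most $b=2\min\{k,w\}+2$. Put $\ell=w-1$.

A \emph{record} at a node $t$ is a multigraph on $\beta_t$ with red and black
edges and maximum degree at most $2\ell$. A \emph{run} at $t$ builds one
record at each node of the subtree rooted at $t$, from the leaves upwards. At
each node it starts from the records of the children and proceeds as follows.
\begin{itemize}
\item \textbf{At a leaf-node,} take the empty multigraph.
\item \textbf{At an introduce-node,} add the new vertex as an isolated vertex.
\item \textbf{At an edge-node} for $e$, add either one red copy of $e$ or any
number, possibly zero, of black copies.
\item \textbf{At a join-node,} take the edge-disjoint union of the two
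records.
\item \textbf{At a forget-node} for $v$, \emph{split off} $v$. That is, delete
the loops at $v$ and partition the other edges at $v$ into pairs, each with at
most one red edge. Replace each pair $xv,vy$ by an edge $xy$ (a loop if
$x=y$), which is red exactly if the pair contains a red edge. Then delete $v$.
\end{itemize}
Choices that lead to a degree above $2\ell$, or to a vertex that cannot be
split off, do not give a run. Splitting off a vertex does not change the
degree of any other vertex, so by induction:
\begin{quote}
$(*)$\; The degree of $v\in\beta_t$ in the multigraph built at $t$ is the
number of copies incident with $v$ that were added in the subtree rooted at
$t$.
\end{quote}
The copies added during a run at the root form an expansion of $G$. We claim
that the expansions arising in this way are exactly the $\ell$-certificates.

\smallskip
\noindent\textbf{Every run gives a certificate.}
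Let $H$ be the expansion given by a run at the root. By $(*)$, the degree of a
vertex in $H$ equals its degree in the record just before it is forgotten, and
so is at most $2\ell$. Let every edge of a record stand for a trail in $H$
between its ends: a newly added copy stands for itself, and an edge that
replaces a pair stands for the concatenation of the two trails. The trail of a
red edge then contains exactly one red copy, and that of a black edge contains
none. From the moment a copy is added, it lies in the trail of exactly one
current edge, until that edge is deleted as a loop. The record at the root is
empty, so the trails of the deleted loops partition $E(H)$. Each of them is
closed and has at most one red edge. Partitioning them into cycles shows that
$H$ is an $\ell$-certificate.

\smallskip
\noindent\textbf{Every certificate comes from a run.}
Take an $\ell$-certificate $H$ with its partition into cycles. At each
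edge-node, add the copies prescribed by $H$, and label each copy by its cycle.
We will only pair edges with the same label, and the new edge inherits that
label. Then $(*)$ holds for each label separately. Hence, just before $v$ is
forgotten, each label contributes zero or two to the degree of $v$. In the
latter case it does so through one loop, which is deleted, or through two
non-loop edges, which we pair. These two are not both red, because at most one
red copy with this label is ever added, and replacing a pair does not increase
the number of red edges. By $(*)$, no degree ever exceeds $2\ell$. So these
choices form a run, and the claim follows.

\smallskip
\noindent\textbf{Finding a best run.}
For each node $t$ and record $M$, regarded as a multiset of colored edges, we
store the largest number of red copies added by a run at $t$ that ends in $M$,
or $-\infty$ if there is no such run. A run at $t$ consists of independent
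runs at the children followed by one step, and the possible steps depend only
on the records at the children. We can thus fill the table at $t$ by trying
all records at the children and all steps, summing the stored values, adding
one if the step adds a red copy, and keeping the maximum for each resulting
record.

By the claim, the value of the empty record at the root is the largest number
of red edges in an $\ell$-certificate. By Lemma~\ref{lem:cert}, it equals
$\fen(G)$ if and only if $\ecw(G)\leq w$. In that case we trace the maximizing
choices back from the root and delete from $G$ the edges that received a red
copy. By the same lemma, this leaves the required forest.

\smallskip
\noindent\textbf{Running time.}
A record at $t$ has at most $b\ell$ edges, each described by a triple in
$\beta_t\times\beta_t\times\{\text{red},\text{black}\}$. The number of
multisets of at most $b\ell$ such triples is at most
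\[
N=\binom{2b^2+b\ell}{b\ell}\leq 2^{2b^2+b\ell}=2^{\bigoh(kw)}.
\]
A step at a forget-node is determined by the at most $\ell$ edges it creates,
so there are at most $N$ candidates to try. An edge-node allows at most
$2\ell+2=2w$ steps, and the other nodes involve no choice. Each of the
$\bigoh(kn)$ tables is therefore filled in time
$(N+b+w)^{\bigoh(1)}=2^{\bigoh(kw)}$. \qed
\end{proof}

\section{Conclusion}
To compute edge-cut width it suffices to pack cycles that each own an edge,
because a packing of $\fen(G)$ such cycles determines the forest by itself.
Theorem~\ref{thm:main} can replace the original theorem as the first step of
all the applications in~\cite{BCGHK22}, whose remaining steps we have not
revisited.

The quadratic exponent in our bound comes from storing edge multiplicities for
all pairs of vertices in a bag. The result of Lampis et al.~\cite{LMNOVV25} on
edge congestion suggests that more structured records could lead to a running
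time of $2^{\bigoh(w\log w)}\cdot n$ for graphs of edge-cut width $w$. We do
not know whether such a bound admits an equally short proof.

\end{document}
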